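\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A counterexample to Han's non-vanishing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han conjectured in 2009 that $\prod_{k\geq1}(1-q^{sk})^{t^2/s}/(1-q^k)$ has no vanishing coefficient when $s$ divides $t$, $t\geq5$ and $t\neq10$. This statement contains both the Granville--Ono theorem on $t$-cores (for $t\geq 5$, $t\neq 10$) and Lehmer's conjecture on Ramanujan's $\tau$-function. We show that it is false: the coefficient of $q^{24}$ vanishes for $(s,t)=(21,105)$. We also determine how far the positivity of Granville and Ono persists when $s<t$. Up to absolute constants, the first non-positive coefficient occurs in degree $s+s^2/\log^2(t/s)$.
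\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

For positive integers $s$ and $t$ with $s\mid t$, define integers $a_{s,t}(n)$ by
\[
\sfa_{s,t}(q)=\sum_{n\geq0}a_{s,t}(n)q^n=\prod_{k\geq1}\frac{(1-q^{sk})^{t^2/s}}{1-q^k}.
\]
The two extreme choices of $s$ are classical. When $s=t$, the coefficients count $t$-core partitions, and they are all positive for $t\geq4$ by a theorem of Granville and Ono \cite{GO}. When $s=1$, the series is a power of Euler's product. In particular $a_{1,5}(n)$ is Ramanujan's $\tau(n+1)$, which is never zero according to Lehmer's conjecture \cite{Lehmer}. Han showed that all the series $\sfa_{s,t}(q)$ are weighted generating functions of $t$-cores \cite{Han2010}. On the strength of computer experiments, he conjectured that $a_{s,t}(n)\neq0$ for all $n$ as soon as $t\geq5$ and $t\neq10$ \cite{Han2009}. In this paper we disprove this conjecture, and we find the order of magnitude of the initial range in which the coefficients are positive.

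\medskip

\textbf{Main results.} Our counterexample is
\[
a_{21,105}(24)=0.
\]
This is Theorem \ref{thm_zero}. Its verification is very short. What singles out the parameters is a divisibility condition (Proposition \ref{prop_div}): if $s<t$, a zero of degree $n<2s$ can only occur when the partition number $p(n)$ is divisible by $(t/s)^2$.

\medskip

In the positive direction, we prove that there are absolute constants $c,C>0$ with the following property. If $s<t$ and $N=s+s^2/\log^2(t/s)$, then $a_{s,t}(n)>0$ for every $n\leq cN$, while $a_{s,t}(n)<0$ for some $n\leq CN$. This is Theorem \ref{thm_pos}. Thus Han's prediction is correct for $n\leq cN$, uniformly in $s$ and $t$, and positivity alone cannot extend this range by more than a constant factor. Table \ref{table_zeros} places the counterexample among the cases that were already known.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
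\begin{tabular}{lll}
\hline
$(s,t)$ & Degrees $n$ with $a_{s,t}(n)=0$ & Reference\\
\hline
$(t,t)$, $t\geq4$ & none & \cite{GO}\\
$(1,2)$ & those for which there is no $2$-core of size $n$ & Jacobi\\
$(1,3)$ & those for which there is no $3$-core of size $n$ & \cite{HanOno}\\
$(1,4)$ & include $53$ & \cite{Newman}\\
$(1,5)$ & conjecturally none & \cite{Lehmer}\\
$(5,10)$ & include $24$ ($t=10$ is excluded in \cite{Han2009}) & Example \ref{exa_ten}\\
$(21,105)$ & include $24$ & Theorem \ref{thm_zero}\\
\hline
\end{tabular}
\medskip
\caption{Vanishing coefficients of Han's series}
\label{table_zeros}
\end{table}

\textbf{Earlier work and scope.} The case $t=3$ was settled by Han and Ono \cite{HanOno}, and a related conjecture of Han on $3$-cores was proved by Clemm \cite{Clemm}. Clader, Kemper and Wage \cite{CKW} and Gallagher, Li and Vassilev \cite{GLV} studied lacunarity in larger families of products containing the $\sfa_{s,t}(q)$. Brunat and Nath \cite{BN} gave a counterexample to a different statement of Han, an explicit criterion for an integer not to be the size of a $3$-core.

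\medskip

Our counterexample is a single arithmetic coincidence. It has no bearing on Lehmer's conjecture, and we do not know whether there are infinitely many exceptional values of $t$.

\section{Cores, hook lengths, and Han's conjecture}

\subsection{Core partitions and their generating function}

Let $p(n)$ be the number of partitions of $n$, with $p(n)=0$ for $n<0$, and put
\[
\sfp(q)=\sum_{n\geq0}p(n)q^n=\prod_{k\geq1}(1-q^k)^{-1}.
\]
For a partition $\la$, we write $\mathcal H_s(\la)$ for the multiset of its hook lengths that are divisible by $s$. The partition $\la$ is an \emph{$s$-core} if this multiset is empty. The decomposition of a partition into its $s$-core and its $s$-quotient shows that the $s$-cores have generating function $\sfc_s(q)=\sfp(q)/\sfp(q^s)^s$, see \cite{GKS}.

\begin{Not}
Throughout, $s$ divides $t$, and we set
\[
m=t/s\qquad\text{and}\qquad z=t^2/s=sm^2.
\]
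Thus $z$ is a positive integer, $\sfa_{s,t}(q)=\sfp(q)/\sfp(q^s)^z$, and $\sfa_{t,t}(q)=\sfc_t(q)$.
\end{Not}

\subsection{Han's formula and conjecture}

Han's extension \cite{Han2010} of the Nekrasov--Okounkov formula \cite{NO} specializes to
\begin{equation}\label{hook}
a_{s,t}(n)=\sum_{|\la|=n}\ \prod_{h\in\mathcal H_s(\la)}\Big(1-\frac{t^2}{h^2}\Big).
\end{equation}
A partition contributes to this sum exactly when it has no hook of length $t$, that is, when it is a $t$-core. The conjecture says that these contributions never cancel completely.

\begin{Conj}[Han \cite{Han2009}, see also the introduction of \cite{Clemm}]\label{conj}
Let $s,t,n$ be positive integers such that $s\mid t$, $t\geq5$ and $t\neq10$. Then $a_{s,t}(n)\neq0$.
\end{Conj}

We use \eqref{hook} only to interpret our results. The proofs start from the product.

\section{A vanishing coefficient}

\subsection{A divisibility condition}

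Write $\prod_{j\geq1}(1-q^j)^z=\sum_{k\geq0}e_z(k)q^k$. Then $e_z(0)=1$, $e_z(1)=-z$, and
\begin{equation}\label{conv}
a_{s,t}(n)=\sum_{0\leq k\leq n/s}e_z(k)\,p(n-ks).
\end{equation}
In particular, $a_{s,t}(n)=p(n)>0$ for $n<s$, and
\begin{equation}\label{linear}
a_{s,t}(n)=p(n)-sm^2\,p(n-s)\qquad\text{for } n<2s.
\end{equation}

\begin{Prop}\label{prop_div}
If $a_{s,t}(n)=0$, then $sm^2$ divides $\lcm(1,2,\ldots,\lfloor n/s\rfloor)\,p(n)$.
\end{Prop}

\begin{proof}
Let $E=\prod_{j\geq1}(1-q^j)$. Differentiating $E^z$ gives $\sum_k k\,e_z(k)q^k=z\,qE'E^{z-1}$, so $z$ divides $k\,e_z(k)$ for every $k$. Now multiply \eqref{conv} by $\lcm(1,\ldots,\lfloor n/s\rfloor)$. Every term with $k\geq1$ becomes divisible by $z$, and hence so does the term with $k=0$.
\end{proof}

\begin{Exa}\label{exa_ten}
Take $(s,t)=(5,10)$, so that $z=20$. The first five values of $e_{20}(k)$ are $1,-20,170,-760,1615$. The partition numbers of $24,19,14,9,4$ are $1575,490,135,30,5$. Therefore
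\[
a_{5,10}(24)=1575-9800+22950-22800+8075=0,
\]
which shows why $t=10$ has to be left out of Conjecture \ref{conj}.
\end{Exa}

\subsection{The counterexample}

\begin{Thm}\label{thm_zero}
We have $a_{21,105}(24)=0$. Consequently, Conjecture \ref{conj} is false.
\end{Thm}

\begin{proof}
Here $s=21$, $m=5$ and $z=525$. Since $24<42$, Equation \eqref{linear} applies and gives
\[
a_{21,105}(24)=p(24)-525\,p(3)=1575-525\cdot3=0.
\]
As $21\mid105$, $105\geq5$ and $105\neq10$, the hypotheses of Conjecture \ref{conj} are satisfied.
\end{proof}

\begin{Exa}
Let us see the cancellation in \eqref{hook}. A partition of $24$ that is not a $21$-core is determined by its $21$-core, which is any of the $3$ partitions of $3$, and by its $21$-quotient, which is a single box in any of $21$ components. There are $63$ such partitions. Each has $\mathcal H_{21}(\la)=\{21\}$ and so contributes $1-5^2=-24$. The other $1575-63=1512$ partitions contribute $1$ each, and $1512=24\cdot63$.
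\end{Exa}

\begin{Rem}
This is the only zero with $s<t$, $n<2s$ and $n\leq24$. Indeed, $p(n)$ must have a square factor $m^2>1$, which leaves the following possibilities.
\[
\begin{array}{llllllll}
\hline
n&11&14&15&17&19&21&24\\
p(n)&56&135&176&297&490&792&1575\\
p(n)/m^2&14&15&44,\,11&33&10&198,\,88,\,22&175,\,63,\,7\\
\hline
\end{array}
\]
By \eqref{linear} we need $p(n)/m^2=s\,p(n-s)$ with $n/2<s\leq n$. The pairs $(n,s)$ in this range for which $s$ divides an entry of the last row are $(11,7)$, $(15,11)$, $(17,11)$, $(19,10)$, $(21,11)$, $(21,18)$ and $(24,21)$. The corresponding values of $s\,p(n-s)$ are $35$, $55$, $121$, $300$, $462$, $54$ and $63$, and only the last one matches.
\end{Rem}

\section{The range of positivity}

In this section we locate the first non-positive coefficient of $\sfa_{s,t}(q)$ up to a constant factor.

\begin{Thm}\label{thm_pos}
There are absolute constants $c,C>0$ such that the following holds. Let $s\mid t$ with $m=t/s\geq2$, and put $N=s+s^2/\log^2m$. Then:
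\begin{enumerate}
\item $a_{s,t}(n)>0$ for all $0\leq n\leq cN$,
\item $a_{s,t}(n)<0$ for some $n\leq CN$.
\end{enumerate}
\end{Thm}

Part (1) is proved by the saddle point method in the manner of Hayman \cite{Hayman}. For $s=t$, a uniform saddle point analysis was carried out by Tyler \cite{Tyler}. Part (2) only uses the values of $\sfa_{s,t}$ and of a majorant at three real points. All constants implied by $\ll$, $\gg$, $\asymp$ and $O$ are absolute unless a dependence is indicated.

\subsection{Estimates for the logarithm of Euler's product}

Put $b_k=\sum_{d\mid k}1/d$. For $\re u>0$ and $0\leq j\leq3$, define
\[
L_j(u)=\sum_{k\geq1}k^jb_ke^{-ku}.
\]
Then $\sfp(e^{-u})=\exp L_0(u)$ and $L_j=(-1)^jL_0^{(j)}$. Hence
\begin{equation}\label{def_f}
\sfa_{s,t}(e^{-y})=e^{f(y)},\qquad\text{where}\quad f(y)=L_0(y)-zL_0(sy).
\end{equation}

\begin{Lem}\label{lem_L}
Let $0\leq j\leq3$.
\begin{enumerate}
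\item For $0<u\leq1$, we have $L_j(u)\asymp u^{-j-1}$.
\item For $u\geq\eta>0$, we have $e^{-u}\leq L_j(u)\ll_\eta e^{-u}$.
\item The function $u^2L_1(u)$ decreases strictly from $\pi^2/6$ to $0$ on $(0,\infty)$.
\item For $0<y\leq1$ and $|\theta|\leq\pi$, we have $L_0(y)-\re L_0(y-i\theta)\gg y^{-1}\min(1,\theta^2/y^2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $L_j(u)=\sum_{d\geq1}d^{j-1}\sum_{l\geq1}l^je^{-ldu}$. The sum $\sum_{l\geq1}l^je^{-lv}$ is $\ll v^{-j-1}$ for all $v>0$, and is $\gg v^{-j-1}$ for $v\leq1$. Summing the upper bound over $d$, and keeping only $d=1$ for the lower bound, gives (1). Part (2) holds because $e^uL_j(u)$ is decreasing and at least $1$. For (3), write
\[
u^2L_1(u)=\sum_{d\geq1}\frac1{d^2}\Big(\frac{du/2}{\sinh(du/2)}\Big)^2
\]
and note that $v/\sinh v$ decreases strictly from $1$ to $0$. Finally, put $r=e^{-y}$. As $b_k\geq1$, the left-hand side of (4) is at least
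\[
\sum_{k\geq1}r^k(1-\cos k\theta)=\frac{r(1+r)(1-\cos\theta)}{(1-r)\big((1-r)^2+2r(1-\cos\theta)\big)}\asymp\frac{\theta^2}{y(y^2+\theta^2)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_pos}(1)}

We know that $a_{s,t}(n)>0$ for $n<s$. It therefore suffices to find an absolute constant $\gamma\in(0,1)$ such that $a_{s,t}(n)>0$ whenever
\begin{equation}\label{range}
s\leq n\leq\gamma s^2/\log^2m,
\end{equation}
for then we can take $c=\gamma/2$. Note that \eqref{range} forces $n\geq(\log2)^2/\gamma$, so $n$ is large when $\gamma$ is small.

\medskip

\emph{Step 1: the saddle point.} By Lemma \ref{lem_L}(1), there are absolute constants $0<\alpha<\beta$ such that $L_1(\alpha/\sqrt n)>2n$ and $L_1(\beta/\sqrt n)<n$ for all $n\geq\beta^2$. Let $y\in[\alpha/\sqrt n,\beta/\sqrt n]$ and put $u=sy$. By \eqref{range}, we have $u\geq\alpha\gamma^{-1/2}\log m$. So if $\gamma$ is small, then $y\leq1$, $u$ is large, and $m^2\leq e^{u/2}$. Lemma \ref{lem_L}(2) now gives
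\begin{equation}\label{small}
zs^jL_j(sy)=y^{-j-1}\,m^2u^{j+1}L_j(u)\leq\varepsilon\,y^{-j-1}\qquad(0\leq j\leq3),
\end{equation}
where $\varepsilon$ depends only on $\gamma$ and tends to $0$ with $\gamma$. Set
\[
f_j(y)=(-1)^jf^{(j)}(y)=L_j(y)-zs^jL_j(sy).
\]
For small $\gamma$, we deduce from \eqref{small} and Lemma \ref{lem_L}(1) that $\frac12L_j(y)\leq f_j(y)\leq L_j(y)$ on the whole interval. By continuity, we can fix $y$ in the interval with $f_1(y)=n$. Then $y\asymp n^{-1/2}$ and $f_2(y)\asymp y^{-3}$. By \eqref{def_f} and Cauchy's formula,
\begin{equation}\label{cauchy}
a_{s,t}(n)=\frac{e^{f(y)+ny}}{2\pi}\int_{-\pi}^{\pi}e^{g(\theta)}\,d\theta,\qquad g(\theta)=f(y-i\theta)-f(y)-in\theta.
\end{equation}

\medskip

\emph{Step 2: two bounds on the integrand.} We have $g(0)=g'(0)=0$ and $g''(0)=-f_2(y)$. Moreover $|g'''(\theta)|\leq L_3(y)+zs^3L_3(sy)\ll y^{-4}$ for all real $\theta$. Hence
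\begin{equation}\label{taylor}
g(\theta)=-\tfrac12f_2(y)\theta^2+O(y^{-4}|\theta|^3).
\end{equation}
Next, the contribution of the term $-zL_0(sy)$ of $f$ to $\re g(\theta)$ is
\[
z\sum_{k\geq1}b_ke^{-ksy}(1-\cos ks\theta)\leq\min\big(2zL_0(sy),\ \tfrac12\theta^2zs^2L_2(sy)\big)\leq2\varepsilon\,y^{-1}\min(1,\theta^2/y^2),
\]
by \eqref{small}. Comparing this with Lemma \ref{lem_L}(4), we obtain an absolute constant $\kappa>0$ such that, for small $\gamma$,
\begin{equation}\label{decay}
\re g(\theta)\leq-\kappa\min(y^{-1},\,y^{-3}\theta^2)\qquad(|\theta|\leq\pi).
\end{equation}

\medskip

\emph{Step 3: conclusion.} Substitute $\theta=v/\sqrt{f_2(y)}$ in \eqref{cauchy}. On the range $|v|\leq y^{-1/12}$, the integrand is $e^{-v^2/2}(1+O(y^{1/4}))$ by \eqref{taylor}. The remaining range of $v$ has length $O(y^{-3/2})$. By \eqref{decay}, the integrand there has modulus at most $\exp(-\kappa'y^{-1/6})$ for an absolute constant $\kappa'>0$. It follows that
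\[
\sqrt{f_2(y)}\int_{-\pi}^{\pi}e^{g(\theta)}\,d\theta=\sqrt{2\pi}+O(y^{1/4}).
\]
The left-hand side is real by \eqref{cauchy}, and $y\ll n^{-1/2}\ll\gamma^{1/2}$. So it is positive once $\gamma$ is small enough, and then $a_{s,t}(n)>0$.\qed

\subsection{Proof of Theorem \ref{thm_pos}(2)}

A series with non-negative coefficients is non-decreasing on $(0,1)$. We will find two points between which $\sfa_{s,t}$ decreases by more than its terms of large degree can account for.

\medskip

\emph{Step 1: choice of the points.} Since $m^2\geq4$, Lemma \ref{lem_L}(3) gives a unique $u_*>0$ such that $m^2u_*^2L_1(u_*)=\pi^2/3$. It increases with $m$, so $u_*\gg1$. As $L_1(u_*)\geq e^{-u_*}$, we also have $e^{u_*}\gg m^2$. Together, these two bounds give $u_*\gg\log m$. Applying Lemma \ref{lem_L}(3) twice, we get
\begin{equation}\label{half}
\frac1sL_1(u/s)\leq\frac{\pi^2s}{6u^2}\leq\frac z2L_1(u)\qquad(0<u\leq u_*).
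\end{equation}
Put $Y=\max(4,zL_0(u_*))$. Since $zL_0(u_*)\leq zL_1(u_*)=\pi^2s/(3u_*^2)$, we have
\begin{equation}\label{Y}
sY\ll s+s^2/\log^2m=N.
\end{equation}
The function $L_0$ decreases from $\infty$ to $0$ on $(0,\infty)$. We may therefore define $u_*\geq u_0>u_1>u_2>0$ by
\[
zL_0(u_j)=(j+1)Y\qquad(j=0,1,2).
\]
As $z\geq4$, we have $L_0(u_2)=3Y/z\leq3\max(1,L_0(u_*))\ll1$, and so $u_2\gg1$. Thus $L_1\ll L_0$ on $[u_2,\infty)$ by Lemma \ref{lem_L}(2), and
\begin{equation}\label{gap}
u_1-u_2\gg\int_{u_2}^{u_1}\frac{L_1(u)}{L_0(u)}\,du=\log\frac32.
\end{equation}
Set $x_j=e^{-u_j/s}$, so that $0<x_0<x_1<x_2<1$. Integrating \eqref{half} from $u_j$ to $u_0$ yields
\begin{equation}\label{pj}
\sfp(x_j)\leq e^{jY/2}\,\sfp(x_0).
\end{equation}

\medskip

\emph{Step 2: the decrease and the tail.} By construction, $\sfa_{s,t}(x_j)=e^{-(j+1)Y}\sfp(x_j)$. Writing $B=\sfa_{s,t}(x_0)>0$, we obtain from \eqref{pj} that
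\begin{equation}\label{drop}
\sfa_{s,t}(x_1)\leq e^{-Y/2}B\leq e^{-2}B.
\end{equation}
On the other hand, $|a_{s,t}(n)|$ is at most the coefficient of $q^n$ in $\sfp(q)\sfp(q^s)^z$. Hence
\[
\sum_{n\geq0}|a_{s,t}(n)|\,x_2^n\leq e^{3Y}\sfp(x_2)\leq e^{4Y}\sfp(x_0)=e^{5Y}B.
\]
Put $M=6sY/(u_1-u_2)$. Then $M\ll N$ by \eqref{Y} and \eqref{gap}. Moreover $(x_1/x_2)^M=e^{-6Y}$, so
\[
\sum_{n>M}|a_{s,t}(n)|\,x_1^n\leq e^{-Y}B\leq e^{-4}B.
\]

\medskip

\emph{Step 3: conclusion.} Suppose that $a_{s,t}(n)\geq0$ for all $n\leq M$. As $0\leq x_1^n-x_0^n\leq x_1^n$, we would have
\[
\sfa_{s,t}(x_1)-B=\sum_{n\geq0}a_{s,t}(n)(x_1^n-x_0^n)\geq-e^{-4}B.
\]
This contradicts \eqref{drop}, because $1-e^{-4}>e^{-2}$. Therefore $a_{s,t}(n)<0$ for some $n\leq M\ll N$.\qed

\end{document}
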